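\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Side}{\operatorname{Side}}
\newcommand{\Sib}{\operatorname{Sib}}
\newcommand{\Neph}{\operatorname{Neph}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Pw}{{\mathcal P}}
\newcommand{\F}{{\mathfrak F}}

\title{The number of inequivalent Dedekind-finite cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two sets are equivalent if they carry the same countable first order theories. Panasawatwong and Truss found $2^{\aleph_0}$ inequivalent sets which map onto $\omega$ but onto no proper superset. We show that consistently with ZF there are $2^{2^{\aleph_0}}$, the greatest possible number. We also decide exactly when two countable weakly 2-transitive trees give equivalent sets, and answer the two questions with which their paper ends.
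\end{abstract}

\maketitle

\setcounter{footnote}{1}\footnotetext{keywords: Dedekind finite, equivalence, Russell set, balanced tree}

\section{Introduction}

When the axiom of choice, AC, is not assumed, an infinite set can share many properties with the finite ones. We use the notation of \cite{Truss1} for three of these. The cardinal $|X|$ lies in $\Delta$ if $\omega$ does not inject into $X$ (so $X$ is `Dedekind finite'), in $\Delta_5$ if $X$ cannot be mapped onto a proper superset, and in $\Delta_4$ if $X$ cannot be mapped onto $\omega$ (so $X$ is `weakly Dedekind finite'). We have $\Delta_4 \subseteq \Delta_5 \subseteq \Delta$.

Such sets can be told apart by the structures they admit. Following Truss \cite{Truss2}, we call $X$ and $Y$ {\em equivalent}, and write $X \equiv Y$, if every structure in a countable language on either of them is elementarily equivalent to a structure on the other. Theories of structures on infinite weakly Dedekind finite sets are $\aleph_0$-categorical \cite{Walczak}, and recent applications of this appear in \cite{Bodor}. The study of $\Delta_5 \setminus \Delta_4$ from this point of view is due to Panasawatwong and Truss. They proved in \cite[Theorem 3.2]{PT} that countable weakly 2-transitive trees with no special ramification points, and with distinct infinite codes, give inequivalent members of this class in the associated Fraenkel--Mostowski models. This provides $2^{\aleph_0}$ examples. Later work on $\Delta_5$, such as \cite{Mao} and \cite{Hu}, concerns its closure properties, and we know of no improvement on this number.

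Our main result, Theorem \ref{main}, gives the best possible one. In a single model of ZF, each of $\Delta_4$, $\Delta_5 \setminus \Delta_4$ and $\Delta \setminus \Delta_5$ has exactly $2^{2^{\aleph_0}}$ equivalence classes. In fact, when the classes are ordered according to the theories they carry, each of the three contains a copy of $(\Pw(\R), \subseteq)$. In $\Delta_5 \setminus \Delta_4$ the examples are just countable unions of pairs, or `Russell sets'. For these we find the whole range of possibilities in Theorem \ref{range}. If there is one Russell set, then ZF proves that there are $2^{\aleph_0}$ inequivalent ones, and every cardinal from $2^{\aleph_0}$ to $2^{2^{\aleph_0}}$ is the number of their classes in some Fraenkel--Mostowski model.

We then remove the hypotheses on the trees in the theorem of Panasawatwong and Truss. A new phenomenon appears, since a tree with exceptional ramification points has a `dual', usually not isomorphic to it, which gives an equivalent set. Theorem \ref{trees} says that there are no other coincidences.

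The last section deals with the questions at the end of \cite{PT}. The first asks whether the results given there on balanced subtrees extend from finite to weakly Dedekind finite levels. They do if $\Pw(\R)$ can be well-ordered, and hence in all Fraenkel--Mostowski models, but they can fail in ZF. The second asks for a member of $\Delta \setminus \Delta_5$ which cannot be built from simpler sets by repeatedly forming trees, and we construct one.

\section{Preliminaries}

Except when constructing models we work in ZF, and the arguments remain valid if atoms are allowed. We write $\R$ for $\Pw(\omega)$. Fix a language with $\aleph_0$ relation symbols of each arity. Any structure in a countable language may be viewed as a structure for this one, by replacing functions and constants by their graphs and interpreting unused symbols as empty. A set {\em carries} a theory, complete or not, if it is the domain of a model of that theory. The {\em spectrum} $\Sp(X)$ is the set of complete theories carried by $X$, with $\Sp(\emptyset) = \emptyset$. Thus $X \equiv Y$ if and only if $\Sp(X) = \Sp(Y)$, and we count equivalence classes by counting spectra.

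\begin{lemma} \label{upper} The spectra, ordered by inclusion, embed in $(\Pw(\R), \subseteq)$. In particular there are at most $2^{2^{\aleph_0}}$ equivalence classes. \end{lemma}

\begin{proof} Numbering the sentences turns each theory into a member of $\R$. \end{proof}

A {\em tree} is a downward directed partial order in which the points below any given point form a chain. It is an {\em $\omega$-tree} if these chains are finite and each level $L_n$, $n \in \omega$, is non-empty. We then write $\suc(x)$ for the set of immediate successors of $x$, and call $x$ a {\em leaf} if this is empty. A {\em subtree} is a non-empty downward closed subset. We use two known facts. First, $|X| \notin \Delta_5$ if and only if some subset of $X$ can be made into an $\omega$-tree without leaves \cite[Lemma 2.1]{PT}. Second, if $|X| \in \Delta_4$ then $\Pw(X)$ is Dedekind finite (a theorem of Kuratowski; see \cite[Lemma 4.1]{Truss2}).

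A {\em Russell set} is a Dedekind finite set which is the union of an $\omega$-sequence of disjoint pairs.

\begin{lemma} \label{russell} The cardinal of any Russell set lies in $\Delta_5 \setminus \Delta_4$. \end{lemma}

\begin{proof} Let the pairs be $P_n$. Their union clearly maps onto $\omega$. Suppose that it contains an $\omega$-tree without leaves. Let $F_0$ consist of the root, and let $F_{j+1}$ be the set of successors of members of $F_j$ which lie in $P_n$, for the least $n$ making this non-empty. Taking predecessors gives maps $F_{j+1} \to F_j$ between sets of size 1 or 2. If infinitely many of these maps have singleton image, the images give a countably infinite subset. Otherwise the maps are eventually bijections, and by lifting one point we get an infinite branch. Both contradict Dedekind finiteness. \end{proof}

\section{Constructions of inequivalent cardinals}

We use Fraenkel--Mostowski (FM) models as in \cite[Chapter 4]{Jech}. Such a model is determined by a group $G$ of permutations of the atoms and a normal filter $\F$ of subgroups, in a ground model satisfying AC, and it has the same pure sets as the ground model. We write $G_E$ for the pointwise stabilizer of $E$. A group {\em preserves} a structure if it fixes each of its relations.

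Given a family of such data $(V_j, G_j, \F_j)$, with the $V_j$ disjoint, their {\em sum} has atoms $\bigcup V_j$, group $\prod G_j$, and the filter generated by the subgroups $\{g : g_j \in H\}$ for $H \in \F_j$. The function $j \mapsto V_j$ lies in the resulting model. A structure on $V_j$, or a function between $V_j$ and a pure set, lies in the model precisely when it is preserved by a member of $\F_j$. So the spectrum of $V_j$ is unaffected by the other summands.

The Jech--Sochor Theorem \cite[Theorem 6.1]{Jech} says that for any FM model with set $U$ of atoms, and any ordinal $\alpha$, there is a model of ZF with a set $\tilde U$ whose iterated power set $\Pw^\alpha(\tilde U)$ is $\in$-isomorphic to the $\Pw^\alpha(U)$ of the FM model. For the statements that we transfer, $\alpha = \omega + \omega$ suffices.

Our plan is to keep the group fixed and vary the filter. A {\em test system} consists of a permutation group $G$ on a countable set $V$, together with normal subgroups $H_r$ and theories $\Theta_r$ for $r \subseteq \omega$, such that $H_\emptyset = G$, $H_{r \cup r'} = H_r \cap H_{r'}$, and the following hold.
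\begin{enumerate}
\item[(T1)] $H_r$ preserves some model of $\Theta_r$ with domain $V$.
\item[(T2)] If $E \subseteq V$ is finite and $H_{r'} \cap G_E$ preserves a model of $\Theta_r$ with domain $V$, then $r \setminus r'$ is finite.
\end{enumerate}
Fix infinite sets $r_\xi \subseteq \omega$ for $\xi \in \R$, any two having finite intersection. For $S \subseteq \R$, let $\F_S$ be generated by the groups $H_r \cap G_E$, where $E$ is finite and $r$ is a finite union of sets $r_\xi$ with $\xi \in S$. This filter is normal, since the $H_r$ are. Form the sum over all $S \subseteq \R$ of copies $(V_S, G, \F_S)$ of $(V, G, \F_S)$.

\begin{lemma} \label{test} In this model, $\Sp(V_S) \subseteq \Sp(V_{S'})$ if and only if $S \subseteq S'$. \end{lemma}

\begin{proof} If $S \subseteq S'$ then $\F_S \subseteq \F_{S'}$, so the copy on $V_{S'}$ of any structure on $V_S$ in the model is also in the model. If $\xi \in S \setminus S'$, then $V_S$ carries $\Theta_{r_\xi}$ by (T1). If $V_{S'}$ did so too, then by (T2), $r_\xi$ would be almost contained in a finite union of sets $r_\eta$ with $\eta \neq \xi$, which is impossible. \end{proof}

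\begin{theorem} \label{main} If ZF is consistent, then it has a model in which, for each of the classes $\Delta_4$, $\Delta_5 \setminus \Delta_4$ and $\Delta \setminus \Delta_5$, there is a family $(X_S : S \subseteq \R)$ of sets with cardinals in that class such that
$$\Sp(X_S) \subseteq \Sp(X_{S'}) \Leftrightarrow S \subseteq S'.$$
Hence each of the three has exactly $2^{2^{\aleph_0}}$ equivalence classes. For $\Delta_5 \setminus \Delta_4$ the $X_S$ may be taken to be Russell sets. \end{theorem}

\begin{proof} For each class we give a test system for which all the $|V_S|$ lie in that class. The families then come from Lemma \ref{test}, on taking the sum of the three constructions and applying the Jech--Sochor Theorem. The exact count follows from Lemma \ref{upper} and the Schr\"oder--Bernstein Theorem.

\smallskip\noindent{\bf Case 1}: $\Delta_5 \setminus \Delta_4$.

Let $B$ be the disjoint union of `blocks' $B_n$, with $|B_n| = 2^n$, and let $V = B \times 2$. Let $G$ be the group of finite subsets of $B$ under symmetric difference, where $g$ acts by interchanging $(b,0)$ and $(b,1)$ for each $b \in g$. Put
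$$H_r = \{g \in G : |g \cap B_n| \mbox{ is even for all } n \in r\}.$$
The theory $\Theta_r$ has symbols $D_n$, $\sim_n$, $O_n$ for $n \in r$. It says that the sets $D_n$ are pairwise disjoint, that $\sim_n$ partitions $D_n$ into exactly $2^n$ pairs, and that $O_n$ is a set of transversals of this partition (given as a symmetric $2^n$-ary relation) containing exactly one of any two transversals which differ in a single pair. For (T1), take $D_n = B_n \times 2$ with its natural pairs, and let $O_n$ consist of the transversals having an even number of points with second co-ordinate 1.

For (T2), let $H = H_{r'} \cap G_E$ preserve a model of $\Theta_r$. Choose $N \ge 2$ so that $E$ is contained in the finite set $E' = \bigcup_{m < N} B_m \times 2$. For all but finitely many $n \in r$ we have $D_n \cap E' = \emptyset$, and we show that each such $n$ lies in $r'$.

Given distinct $b, b' \in \bigcup_{m \ge N} B_m$, there is $g \in H$ with $b \in g$ and $b' \notin g$, namely $\{b, b''\}$ for any $b'' \neq b, b'$ in the block of $b$. Therefore $D_n = C \times 2$ for some $C \subseteq B$. Also the $\sim_n$-partner of $(b,0)$ must be $(b,1)$, since otherwise a member of $H$ would move a point and fix its partner. So $|C| = 2^n$. Each $g \in H$ changes a transversal in $|g \cap C|$ places and preserves $O_n$, so $|g \cap C|$ is even. Suppose that $b \in C \cap B_m$. If there were $b' \in B_m \setminus C$, then $g = \{b, b'\}$ would violate this, and if $m \notin r'$, then $g = \{b\}$ would. Hence $C$ is a union of blocks $B_m$ with $m \in r'$. By uniqueness of binary expansions, $C = B_n$, and so $n \in r'$.

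Each group $H_{r'} \cap G_E$ fixes only finitely many points, so $V_S$ is Dedekind finite. As $G$ fixes every pair $\{b\} \times 2$, it is a Russell set, and Lemma \ref{russell} applies.

\smallskip\noindent{\bf Case 2}: $\Delta \setminus \Delta_5$.

Adjoin to the set of Case 1 a disjoint copy of the tree $W = \omega^{<\omega}$, replace $G$ and $H_r$ by their products with $\Aut(W)$, and keep the same $\Theta_r$. Clearly (T1) still holds. Under $H_{r'} \cap G_E$, the only points of $W$ with finite orbits are the root and those in the downward closure of $E \cap W$. So the finite invariant sets $D_n$ can meet $W$ only in this finite set, and after adding it to $E'$ the proof of (T2) is unchanged. Again $V_S$ is Dedekind finite, but it now contains an $\omega$-tree without leaves.

\smallskip\noindent{\bf Case 3}: $\Delta_4$.

The group here is modelled on an example of Cherlin and Hrushovski (see \cite{Evans}). Let $n_k = (k+1)^2$, so that $n_k + k < n_{k+1}$. For positive integers $c_k$ to be chosen, let $V$ be the Fra\"\i ss\'e limit of the finite sets equipped, for each $k$, with a colouring $\chi_k$ of their $n_k$-element subsets by $c_k$ colours. The {\em $k$-pattern} of a tuple of length $n_k + k$ records which entries are equal, the values of $\chi_j$ on sets of entries for $j < k$, and which sets of entries have equal values under $\chi_k$. The number of $k$-patterns has a bound $b_k$ depending only on $k, c_0, \ldots, c_{k-1}$, and we recursively choose $c_k > b_k$.

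Let $G$ consist of the permutations of $V$ which, for every $k$, permute the colour classes of $\chi_k$. Let $H_r$ consist of those which fix each colour class of $\chi_k$ for all $k \in r$. Let $\Theta_r$ assert, for each $k \in r$, that $c_k$ specified $n_k$-ary relations are non-empty and pairwise disjoint. The colour classes witness (T1).

For (T2), suppose that $k \notin r'$ and $k \ge |E|$, and let $\bar e$ be a $k$-tuple including all members of $E$. Let $\bar x, \bar y \in V^{n_k}$ be such that $\bar e \bar x$ and $\bar e \bar y$ have the same $k$-pattern. The map $\bar e \bar x \mapsto \bar e \bar y$ preserves $\chi_j$ for $j \neq k$ (vacuously if $j > k$), and preserves $\chi_k$ up to a permutation of its colours. Permuting these colours gives another copy of the Fra\"\i ss\'e limit. So by back-and-forth the map extends to a member of $G$ preserving all $\chi_j$ with $j \neq k$, and this lies in $H_{r'} \cap G_E$. Thus this group has fewer than $c_k$ orbits on $V^{n_k}$, and if it preserves a model of $\Theta_r$, then $k \notin r$.

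Finally, each $H_{r'} \cap G_E$ contains $H_\omega \cap G_E$, which by homogeneity has finitely many orbits on $V$. So $V_S$ cannot be mapped onto $\omega$. \end{proof}

For Russell sets we can say which smaller numbers occur. Herrlich and Tachtsis \cite{HT} showed that one Russell cardinal gives rise to $2^{\aleph_0}$ of them. Part (i) below strengthens `distinct' to `inequivalent', by means of divisibility, which was used to distinguish Russell cardinals in \cite{HHT}.

\begin{theorem} \label{range} (i) In ZF, if there is a Russell set, then there is a family of $2^{\aleph_0}$ pairwise inequivalent Russell sets.

(ii) For every cardinal $\kappa$ of the ground model with $2^{\aleph_0} \le \kappa \le 2^{2^{\aleph_0}}$, there is an FM model with exactly $\kappa$ equivalence classes of Russell sets. \end{theorem}

\begin{proof} (i) Let $\bigcup P_n$ be a Russell set. For $\varepsilon \in \{1,2\}^\omega$, the set $Y_\varepsilon = \bigcup_n P_n \times \{i : i < \varepsilon_n 3^n\}$ is also one. Suppose that $\varepsilon$ and $\varepsilon'$ first differ at $n$, and let $m = 3^{n+1}$. Then $Y_\varepsilon$ has a permutation with exactly $k = \sum_{j \le n} 2 \varepsilon_j 3^j$ fixed points and all other cycles of length $m$. This is a first order property of the permutation. So if $Y_\varepsilon \equiv Y_{\varepsilon'}$, then $Y_\varepsilon$ has a second such permutation with $k' = k \pm 2 \cdot 3^n$ fixed points. Close the set of all these fixed points under the two permutations. The result is countable, hence finite, and its size is congruent to both $k$ and $k'$ modulo $m$, a contradiction.

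(ii) Take $V$ and the countable abelian group $G$ from Case 1, and choose $K \subseteq \Pw(\R)$ of size $\kappa$. The atoms form copies $V_{S,i}$ of $V$, for $S \in K$ and $i \in \omega$. The group is generated by the actions of $G$ on single copies, and the natural interchanges of two copies having the same $S$. A {\em basic} subgroup is specified by a finite $F \subseteq K \times \omega$ and groups $H_{S,i} \in \F_S$ for $(S,i) \in F$. It consists of the elements which map each of these $V_{S,i}$ to itself, acting there as a member of $H_{S,i}$. There are $\kappa$ basic subgroups, and they generate a normal filter. In the resulting model $V_{S,0}$ is a Russell set with the same spectrum as $V_S$, so there are at least $\kappa$ classes.

Now let $X$ be any Russell set in the model, and let $H$ be a basic subgroup fixing each of its pairs. Write $H = H^0 \times H^1$, where $H^0 = \prod_F H_{S,i}$ is countable and $H^1$ fixes pointwise the copies indexed by $F$. The stabilizer in $H$ of any $x \in X$ has index at most 2, so is normal. It contains the pointwise stabilizer $N \le H^1$ of some finite set of copies. Any member of $H^1$ moves points in only finitely many copies, so is conjugate in $H^1$ to a member of $N$. Hence $H^1$ acts trivially on $X$. In the ground model, the countable group $H^0$ has at most $2^{\aleph_0}$ actions on countable sets up to isomorphism, and any $H$-equivariant bijection between sets of the FM model lies in that model. So there are at most $\kappa \cdot 2^{\aleph_0} = \kappa$ classes. \end{proof}

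We now turn to the examples of \cite{PT}. A tree is {\em weakly $2$-transitive} if its automorphism group is transitive on 2-element chains. As in \cite{PT}, such trees are understood to be countable, not linear, and to have all maximal chains isomorphic to $\mathbb Q$. We write $U_T$ for the set of atoms of the FM model given by $T$, $\Aut(T)$ and finite supports. So $U_T$ carries a theory just when some model of it with domain $T$ is preserved by the pointwise stabilizer of a finite set. By taking a sum, all the $U_T$ may be placed in one model.

Let $T^+$ be the completion of $T$ under meets. Each of its points is a meet of two points of $T$, and if $p < q$ in $T^+$, then $p < t \le q$ for some $t \in T$. The {\em cones} at $p \in T^+$ are the classes of $\{y \in T : y > p\}$ under the relation $y \wedge z > p$. A cone is {\em special} if it has a least element $x$, in which case we write $p = x^-$, and it is {\em normal} otherwise. By density, cones at points of $T$ are normal. By transitivity, $x^-$ exists for all $x \in T$ or for none. The points of $T^+ \setminus T$ not of the form $x^-$ will be called {\em ordinary}.

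The {\em type} of $T$ is $(a, s, m, R)$, where $a$ is the number of cones at a point of $T$, $s$ and $m$ are the numbers of special and normal cones at $x^-$ (both 0 if $x^-$ does not exist), and $R \subseteq \{2, 3, \ldots, \infty\}$ is the set of numbers of cones at ordinary points. We use the theorem of Droste, Holland and Macpherson \cite{Droste} that two countable weakly 2-transitive trees of the same type are isomorphic. The case treated in \cite[Theorem 3.2]{PT} is $s = 0$ with $R$ infinite, and `exceptional' ramification points occur when $s = 1$.

For $x \in T$, let $\Up(x) = \{y \in T : y > x\}$. Let $\Side(x)$ be the union of the normal cones at $x^-$, let $\Sib(x)$ be the set of least elements of the special cones at $x^-$ other than $x$ (the `siblings' of $x$), and let $\Neph(x) = \bigcup\{\Up(x') : x' \in \Sib(x)\}$. The last three are empty if $s = 0$. Write $G(C)$ for the group of automorphisms of $T$ fixing every point outside $C$.

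\begin{lemma} \label{cones} Every normal cone $C$ is isomorphic to $T$, and $G(C)$ is transitive on $C$. For $x \in C$, each of $\Up(x)$, $\Side(x)$, $\Sib(x)$, $\Neph(x)$ is either empty or an orbit of the stabilizer of $x$ in $G(C)$. \end{lemma}

\begin{proof} A point outside a cone lies below all of it or is incomparable with all of it, and the same holds for the sets $\Up(z)$. So automorphisms of these sets extend to $T$ by the identity, and isomorphic cones at the same point can be interchanged, fixing everything else.

Let $x < y$ and $x' < y'$ in $C$, and take $z \in C$ below $x$ and $x'$. By weak 2-transitivity we can move $x$ to $x'$ by a member of $G(\Up(z))$, and then the image of $y$ to $y'$ by a member of $G(\Up(x'))$. So $C$ is weakly 2-transitive, and $G(C)$ is transitive on it. Any point of $T^+$ can be moved above $z$ by an automorphism of $T$, so $C$ has the same type as $T$, and $C \cong T$. The last assertion follows, since all normal cones are thus isomorphic and transitive, and all special cones are isomorphic. \end{proof}

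When $s = 1$, and hence $m \ge 1$, we define structures $T^*$ (the {\em dual}) and $T^\flat$ on the set $T$ by
$$x <^* y \Leftrightarrow y \in \Side(x), \qquad x <^\flat y \Leftrightarrow y \in \Up(x) \cup \Side(x).$$

\begin{lemma} \label{dual} If $T$ has type $(a, 1, m, R)$, then $T^\flat$ is a tree with no special cones, and $T^*$ is a weakly $2$-transitive tree of type $(m, 1, a, R)$ with $\Aut(T^*) = \Aut(T)$. \end{lemma}

\begin{proof} In $T^+$, identify each $x^-$ with $x$. This gives a tree closed under meets, which induces $<^\flat$ on $T$. Now separate the two points again, attaching the $a$ cones in $\Up(x)$ to the lower point, and the $m$ cones in $\Side(x)$ to the upper point $x$. This gives a tree closed under meets, which induces $<^*$.

We claim that if $C$ is $T$ or a normal cone of $T$, and $y, y' \in C$, then $y, y' \in \Side(z)$ for some $z \in C$. For choose $u < v$ in $C$ with $v \le y, y'$. The statement `$v \in \Side(z)$ for some $z > u$' is true of some 2-element chain $u < v$, and hence of all, and this provides $z$.

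Thus $T$ and its normal cones remain downward directed, with no least element, in both new orderings. It follows that $T^\flat$ and $T^*$ are trees whose maximal chains are dense without endpoints, that their completions are the trees just described, and that their normal cones are those of $T$. The only other cones are the sets $\{x\} \cup \Side(x)$ in $T^*$. This gives the type of $T^*$, and shows that $(T^*)^* = T$, so that the automorphism groups agree. By Lemma \ref{cones} the stabilizer of $x$ is transitive on $\Side(x)$, so $T^*$ is weakly 2-transitive. \end{proof}

The idea of examining a second ordering on a cone which avoids its support comes from \cite{PT}. The argument there relies on interchanging incomparable points, which need not be possible in general, so we use the following property instead:
\begin{equation} \label{branch} \mbox{if $x \prec y$, then some $w \succ x$ is incomparable with $y$.} \end{equation}
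It holds for some 2-element chain in any weakly 2-transitive tree, and hence for all.

\begin{lemma} \label{orders} Let $C$ be a normal cone of $T$. Let $\prec$ be a tree ordering of the set $T$ which has no maximal elements, satisfies \eqref{branch}, and is preserved by $G(C)$. Then $C$ is upward closed under $\prec$. Moreover $(C, \prec)$ is isomorphic to $T$, or else $s = 1$ and it is isomorphic to $T^*$ or $T^\flat$. \end{lemma}

\begin{proof} Let $C' \subseteq C$ be any normal cone, and suppose that $x \in C'$ and $x \prec y \notin C'$. By transitivity of $G(C')$, every point of $C'$ is $\prec y$, so $C'$ is a $\prec$-chain. Choose $x_1 \prec x_2$ in $C'$, and $w \succ x_1$ which is $\prec$-incomparable with $x_2$. Then $w \notin C'$, so transitivity of $G(C')$ gives $x_2 \prec w$, a contradiction. Hence all such $C'$ are upward closed under $\prec$.

Now let $x \in C$ and $x \prec y$. For each $z < x$ in $C$, applying this to the cone at $z$ containing $x$ gives $z < y$. So no point of $T$ lies strictly between $x \wedge y$ and $x$, and $x \wedge y$ is $x$ or $x^-$. By Lemma \ref{cones}, $\{y : x \prec y\}$ is therefore a non-empty union of some of the sets $\Up(x)$, $\Side(x)$, $\Sib(x)$, $\Neph(x)$, the selection being the same for all $x \in C$.

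If $s = 0$, then $\prec$ agrees with $<$ on $C$. If $s = 1$, it agrees with $<$, $<^*$ or $<^\flat$, and we use $C \cong T$. Let $s \ge 2$. Siblings in $C$ can be interchanged by $G(C)$, so they are $\prec$-incomparable, and have no common $\prec$-upper bound. This rules out $\Sib(x)$ and $\Side(x)$. It also shows that $\Up(x)$ and $\Neph(x)$ are not both selected, and that $\Neph(x)$ is selected only if $s = 2$. So either $\prec$ agrees with $<$ on $C$, or each $x \in C$ has a unique sibling $\sigma x$ and $x \prec y \Leftrightarrow \sigma x < y \Leftrightarrow \sigma x < \sigma y$. In both cases $(C, \prec) \cong (C, <) \cong T$. \end{proof}

\begin{theorem} \label{trees} For any countable weakly $2$-transitive trees $T_1$ and $T_2$, we have $U_{T_1} \equiv U_{T_2}$ if and only if either $T_2 \cong T_1$, or $T_1$ has exceptional ramification points and $T_2 \cong T_1^*$. \end{theorem}

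\begin{proof} Sufficiency holds because $\Aut(T_1^*) = \Aut(T_1)$. For necessity, let $T_i$ have type $(a_i, s_i, m_i, R_i)$. Let $I$ be the set of pairs in $T_2$ whose meet is an ordinary point with infinitely many cones. By equivalence, there is a structure $(T_1, \prec, I')$ of finite support which is elementarily equivalent to $(T_2, <, I)$. Choose a normal cone $C$ of $T_1$ disjoint from the support. By Lemma \ref{orders}, $C$ is upward closed under $\prec$, and $(C, \prec)$ is isomorphic to a tree $T'$, which is $T_1$ or, if $s_1 = 1$, possibly $T_1^*$ or $T_1^\flat$.

A meet $x \wedge y$ is determined by the common lower bounds of $x$ and $y$, so we may refer to meets and their cones in first order sentences. The theory of $(T_2, <, I)$ gives the following information about the part of the tree above an arbitrary point. It gives the values of $a_2$, $s_2$, $m_2$, using infinitely many sentences for an infinite value. It says that each finite member of $R_2$ is the number of cones at some ordinary point. If $\infty \in R_2$, it says that some pair satisfies $I$, and, for each $n$, that every such pair meets at an ordinary point with at least $n$ cones.

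All of this therefore holds above the points of $T'$. By Lemma \ref{dual}, one of the following applies:
\begin{enumerate}
\item[(a)] $(a_2, s_2, m_2) = (a_1, s_1, m_1)$ and $R_2 \subseteq R_1$;
\item[(b)] $s_1 = 1$, $(a_2, s_2, m_2) = (m_1, 1, a_1)$ and $R_2 \subseteq R_1$;
\item[(c)] $s_1 = 1$ and $s_2 = 0$.
\end{enumerate}
The same is true with the indices interchanged. This excludes (c), and gives $R_1 \subseteq R_2$. So $T_2$ has the type of $T_1$ or of $T_1^*$, and the result follows from \cite{Droste}. \end{proof}

\section{Balanced trees}

In \cite{PT} an $\omega$-tree without leaves is called {\em balanced} if $\suc(x) \equiv \suc(y)$ whenever $x$ and $y$ are on the same level. Lemma 4.1 of that paper finds a balanced subtree in any $\omega$-tree with finite levels, and its Theorem 4.2 partitions the levels into pieces on which the branching is uniform. The authors ask whether these results extend to weakly Dedekind finite levels. We first show that their method of successive refinement works under a further hypothesis, which holds in every FM model.

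\begin{theorem} \label{positive} Suppose that $\Pw(\R)$ can be well-ordered, and let $T$ be an $\omega$-tree whose levels $L_n$ are weakly Dedekind finite. Then there is a sequence of finite ordered partitions $\pi_n$ of $L_n$ such that
\begin{enumerate}
\item[(i)] the predecessors of the members of any $Y \in \pi_{n+1}$ lie in a single piece of $\pi_n$;
\item[(ii)] if $x, x' \in X \in \pi_n$ and $Y \in \pi_{n+1}$, then $\suc(x) \cap Y \equiv \suc(x') \cap Y$.
\end{enumerate}
Furthermore, $T$ has a balanced subtree. \end{theorem}

\begin{proof} Fix a well-ordering of the finite sequences of natural numbers and spectra. Let $\pi_n^0 = \{L_n\}$. Given finite ordered partitions $\pi_n^j$ for all $n$, record for each $x \in L_n$ the position of its piece in $\pi_n^j$, the position of the piece of its predecessor in $\pi_{n-1}^j$ (if $n > 0$), and the spectra of the sets $\suc(x) \cap Y$ for $Y \in \pi_{n+1}^j$, in order. Only finitely many records occur, since otherwise $L_n$ would map onto $\omega$. Let $\pi_n^{j+1}$ be the partition according to records, ordered by them.

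For fixed $n$, the pieces of all the $\pi_n^j$ form a countable family of subsets of $L_n$, which must be finite. So this refining sequence of partitions is eventually constant. Let $\pi_n$ be its final value, ordered as when first reached. Taking $j$ beyond the stages at which levels $n$ and $n+1$ stabilize gives (i) and (ii).

By (i) the pieces form an $\omega$-tree with finite ordered levels. K\"onig's Lemma requires no choice for such a tree, so there is a branch $(X_n : n \in \omega)$, and $\bigcup X_n$ is a subtree of $T$. Some member of $X_n$ has a successor in $X_{n+1}$. By (ii) they all do, and the subtree is balanced. \end{proof}

A counterexample therefore needs forcing. We use a symmetric extension \cite[Chapter 5]{Jech} of a countable transitive model $\mathfrak M$ of ZFC. The idea is to repeat Case 3 of Theorem \ref{main} on each successor set, with the numbers of colours chosen generically.

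Let $W = \omega^{<\omega}$, whose members we call nodes, and let $\Lambda = W \times \omega$. We call $(x,i) \in \Lambda$ a {\em label} at the node $x$. A condition is a finite function $p$ with arguments of two kinds. At $(\lambda, k)$, where $\lambda \in \Lambda$ and $k \ge 1$, its value is a positive integer. At $(\lambda, t)$, where $\lambda$ is a label at $x$ and $t$ is a finite non-empty subset of $\suc(x)$, its value is a natural number less than $p(\lambda, |t|)$, which must be defined. Conditions are ordered by extension. A generic filter $\mathcal G$ gives distinct functions $f_\lambda$ on the positive integers, and for each label $\lambda$ at $x$, a colouring $\chi_\lambda$ which maps the $k$-element subsets of $\suc(x)$ onto $f_\lambda(k)$ for every $k \ge 1$.

Let $G$ be the group, in $\mathfrak M$, of permutations of $W \cup \Lambda$ which restrict to automorphisms of $W$ and preserve the relation `is a label at'. It acts on the conditions. Call $E \subseteq W \cup \Lambda$ {\em closed} if it is finite, its nodes form a subtree, and it contains the node of each of its labels. Let $\mathfrak N$ be the symmetric extension given by the filter generated by the $G_E$ for closed $E$. We say that $E$ {\em supports} a member of $\mathfrak N$ if $G_E$ fixes a name for it.

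The sets $A_x = \{f_\lambda : \lambda \mbox{ is a label at } x\}$ are distinct, and their canonical names satisfy $g \dot A_x = \dot A_{gx}$. So $T = \{A_x : x \in W\}$, ordered like $W$, is an $\omega$-tree without leaves in $\mathfrak N$. We identify $A_x$ with $x$ in our notation. Each $\chi_\lambda$, as a colouring of subsets of $T$, lies in $\mathfrak N$, since its canonical name is fixed by every $g$ fixing $\lambda$.

\begin{lemma} \label{indisc} Let $E$ be closed, let $\bar y$ be a tuple of nodes, and let $F$ be the least closed set containing $E$ and $\bar y$. Suppose that $g \in G_E$ satisfies $\chi_\lambda(gt) = \chi_\lambda(t)$ for all $\lambda \in E$ and all $t \subseteq F$ in the domain of $\chi_\lambda$. Then in ${\mathfrak M}[{\mathcal G}]$, the tuples $\bar y$ and $g \bar y$ satisfy the same formulae with parameters supported by $E$. \end{lemma}

\begin{proof} Let $p \in {\mathcal G}$ force $\varphi(\bar y)$, and let $p_0$ be the restriction of $p$ to the arguments which mention only nodes and labels in $F$. This is a condition. Let $q$ extend $p_0$. Every node has infinitely many successors and labels, so some $h \in G_F$ moves all the nodes and labels outside $F$ mentioned by $p$ away from those mentioned by $q$. Then $hp \cup q$ is a condition forcing $\varphi(\bar y)$. Hence $p_0$ already forces $\varphi(\bar y)$, and so $gp_0$ forces $\varphi(g \bar y)$. The labels in $F$ all lie in $E$, so the hypothesis on $g$ gives $gp_0 \in {\mathcal G}$. \end{proof}

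\begin{theorem} \label{negative} In $\mathfrak N$, the levels of $T$ are weakly Dedekind finite, and distinct nodes have inequivalent successor sets. The tree has no balanced subtree, and no sequence of finite ordered partitions of its levels satisfies (ii) of Theorem \ref{positive}. \end{theorem}

\begin{proof} Let $\psi : L_n \to \omega$ be supported by a closed set $E$. For $y \in L_n \setminus E$, let $x$ be the greatest node of $E$ below $y$, and let $y^*$ be the successor of $x$ with $y^* \le y$. The $G_E$-orbit of $y$ is determined by $x$. So by Lemma \ref{indisc}, $\psi(y)$ is determined by $x$ and the colours $\chi_\lambda(t \cup \{y^*\})$, for labels $\lambda \in E$ at $x$ and sets $t \subseteq E \cap \suc(x)$. There are finitely many possibilities for these, so $\psi$ has finite range.

Next let $x \neq x'$, and let $\mu$ be a label at $x'$. Let $\Phi$ be the theory asserting, for each $k \ge 1$, that $f_\mu(k)$ specified $k$-ary relations are non-empty and pairwise disjoint. The colouring $\chi_\mu$ shows that $\suc(x')$ carries $\Phi$. Suppose that $\suc(x)$ also does, by a structure supported by a closed set $E$ containing $x$. Let $e = |E \cap \suc(x)|$, and let $\lambda_1, \ldots, \lambda_d$ be the labels at $x$ in $E$. There are at most $(e+k)^k$ orbits of $G_E$ on $\suc(x)^k$. By Lemma \ref{indisc}, the relations satisfied by a $k$-tuple $\bar y$ are determined by its orbit, and the values of the $\chi_{\lambda_i}$ on subsets of $(E \cap \suc(x)) \cup \bar y$. Indeed, for a label in $E$ at any other node, the sets $t$ to be considered lie in $E$. So for every $k \ge 1$,
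$$f_\mu(k) \le (e+k)^k M_k^{\,d \cdot 2^{e+k}},$$
where $M_k$ is the greatest of 1 and the numbers $f_{\lambda_i}(j)$ for $1 \le i \le d$, $1 \le j \le e + k$. But $\mu$ is none of the $\lambda_i$. So given any condition, we can choose $k$ such that it is undefined at $(\mu, k)$, extend it to decide $M_k$, and then give $f_\mu(k)$ a value exceeding this bound. This contradicts genericity.

Now let $E$ be closed, and let $y$ be a node on a higher level than all nodes of $E$. Given two nodes above $y$ on the same level, some $g \in G_E$ takes one to the other and moves only nodes above $y$. It fixes every set in the domain of $\chi_\lambda$ for $\lambda \in E$, so Lemma \ref{indisc} applies to it.

A subtree without leaves supported by $E$ contains such a node $y$, and a node above $y$ on each higher level. It therefore contains all nodes above $y$. Two successors of $y$ then have inequivalent successor sets in the subtree, so it is not balanced. Similarly, if $E$ supports a sequence of finite ordered partitions, then the nodes above $y$ on any given level lie in a single piece, and (ii) fails for two successors of $y$. \end{proof}

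The second question of \cite{PT} asks for a set in $\Delta \setminus \Delta_5$ which is not a tree with `simpler' successor sets, even when this construction is iterated. The word is left informal there. We call a set {\em resolvable} if it is obtained from sets with cardinals in $\Delta_5$ by repeatedly (perhaps transfinitely often) forming well-founded trees of height at most $\omega$ whose successor sets have already been obtained. This includes all the examples of $\omega$-trees given at the end of \cite{PT}.

\begin{theorem} \label{magma} If ZF is consistent, then it has a model containing a set $U$ such that $|U| \in \Delta \setminus \Delta_5$, every infinite subset of $U$ maps onto $U$, and every well-founded tree of height at most $\omega$ on an infinite subset of $U$ has an infinite successor set. Consequently, no infinite subset of $U$ is resolvable. \end{theorem}

\begin{proof} Finite sets with a binary operation can be amalgamated disjointly, the new products being assigned arbitrarily. Let $U$ be their Fra\"\i ss\'e limit, and form the FM model given by $G = \Aut(U)$ and finite supports. Finitely generated subalgebras are finite, so we may take supports to be finite subalgebras $E$. By disjoint amalgamation, each point outside $E$ has an infinite $G_E$-orbit. Hence $|U| \in \Delta$. Also, if a well-founded tree of height at most $\omega$ on a subset of $U$ is supported by $E$ and has finite successor sets, then its levels are finite and $G_E$-invariant, so the whole tree lies in $E$.

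Let $X \subseteq U$ be infinite, with support $E$, and fix $x \in X \setminus E$ and $b \in U \setminus E$. Given $y \in U$, amalgamate the subalgebra $B$ generated by $E \cup \{b, y\}$ with a copy of that generated by $E \cup \{x\}$, disjointly over $E$. If $x'$ is the copy of $x$, then $x' \cdot b$ is a new product, and we set it equal to $y$. The amalgam embeds in $U$ over $B$, and by homogeneity the image of $x'$ is in the $G_E$-orbit of $x$, and hence in $X$. So $u \mapsto u \cdot b$, which lies in the model, maps $X$ onto $U$. Applying this to $X$ with one point removed shows that $|X| \notin \Delta_5$.

These properties transfer to ZF by the Jech--Sochor Theorem. The last assertion follows from them by induction on the stage at which a resolvable set is obtained. \end{proof}

One question about the number of classes remains open here. Does ZF prove that $\Delta_5 \setminus \Delta_4$, if non-empty, has at least $2^{\aleph_0}$ equivalence classes? Theorem \ref{range} establishes this only when there is a Russell set.

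\end{document}
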